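\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathptmx}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\partial}
\newcommand{\px}{\partial_x}
\newcommand{\ee}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\mr}{\mathcal{R}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mv}{\mathfrak{v}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}
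\title{On Symmetries and Quasitriviality of Perturbations of the Hopf Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Zhang proved that every perturbation of the equation $u_t=f(u)u_x$, $f'\ne0$, is quasitrivial, and conjectured that it is formally integrable as soon as it has one nontrivial formal symmetry. We prove this conjecture for all equations with a nontrivial dispersion law. We show that it is false in general, and determine all the spaces of formal symmetries that occur; in particular, no finite number of symmetries implies formal integrability. We also prove the bounds conjectured by Liu and Zhang for the reducing transformation.
\end{abstract}

\section{Introduction}

The notion of formal integrability studied in this paper is due to Liu and Zhang \cite{LZ}. Its model is the KdV equation
\begin{equation}\label{kdv}
u_t=u\,u_x+\ee^2u_{xxx}.
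\end{equation}
At $\ee=0$ this is the Hopf equation, which commutes with $u_s=h(u)u_x$ for every smooth function $h$. Each of these flows has a deformation
\begin{equation}
u_s=h\,u_x+\ee^2\Big(h'u_{xxx}+2h''u_xu_{xx}+\frac12h'''u_x^3\Big)+O(\ee^4)
\end{equation}
that commutes with (\ref{kdv}) and is polynomial in the derivatives of $u$ at every order in $\ee$.

Consider, more generally, an equation
\begin{equation}\label{eq}
u_t=X=f(u)u_x+\sum_{k\ge1}\ee^kX_k,\qquad f'(u)\ne0 .
\end{equation}
Here $u$ ranges over an open interval $I$, and $X_k$ is a homogeneous polynomial of degree $k+1$ in the variables $u_j=\px^ju$, $j\ge1$, with $\deg u_j=j$ and with coefficients in $C^\infty(I)$.

\begin{definition}[\cite{LZ}]
A formal symmetry of (\ref{eq}) is a flow $u_s=h(u)u_x+\sum_{k\ge1}\ee^kY_k$ that commutes with it, where the $Y_k$ are polynomials of the same type as the $X_k$. We write $\Sym(X)\subset C^\infty(I)$ for the space of the leading coefficients $h$ of formal symmetries. The equation is formally integrable if $\Sym(X)=C^\infty(I)$.
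\end{definition}

The main theorem of \cite{LZ} states that (\ref{eq}) is always quasitrivial in the sense of \cite{DZ}: a change of the dependent variable involving $1/u_x$ and $\log u_x$ reduces it to its leading term. Consequently every flow $h(u)u_x$ extends to a commuting flow that may be singular at $u_x=0$, and formal integrability is equivalent to the absence of these singularities for all $h$. The space $\Sym(X)$ always contains $1$ and $f$. Adapting a conjecture of Fokas \cite{Fokas}, Liu and Zhang conjectured \cite[Conjecture 5.3]{LZ} that a single function $h\in\Sym(X)$ with
\begin{equation}\label{nontriv}
h''-\frac{f''}{f'}\,h'\ne0
\end{equation}
forces formal integrability.

We settle this conjecture. Let $a_j(u)$ be the coefficient of the monomial $u_j$ in $X_{j-1}$. The series $f(c)p+\sum_{j\ge2}a_j(c)p^j$ is the dispersion law of (\ref{eq}) at the constant solution $u=c$. We call it {\em nontrivial at $c$} if $a_j(c)\ne0$ for at least one $j\ge2$. We prove that the conjecture holds whenever the dispersion law is nontrivial on a dense subset of $I$. This covers viscous and dispersive equations alike, with no assumption of a Hamiltonian structure, of conservation form, or of parity in $\ee$.

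The hypothesis on the dispersion law cannot be removed. We prove that the possible spaces $\Sym(X)$ are exactly the common kernels of countable families of linear differential operators that annihilate $1$ and $f$. For instance, there is a conservation law
\begin{equation}\label{intro-ex}
u_t=u\,u_x+\ee^{27}\px\big(u_2^6\,\Pi\big)+O(\ee^{54}),
\end{equation}
with $\Pi$ given in (\ref{Pi}), for which $\Sym(X)$ is spanned by $1,u,u^2$.

We also sharpen the quasitriviality theorem itself. We prove the bounds conjectured in \cite[Remark 4.4]{LZ} for the order of the pole, the power of the logarithm and the number of derivatives in the generator of the reducing transformation.

The closest earlier result on the first problem is the theorem of Sanders and Wang \cite{SW} that one higher symmetry implies infinitely many for scalar polynomial equations that are homogeneous with respect to a scaling in which $u$ has positive weight. The equations (\ref{eq}) have in general infinite order and no such scaling. Equations with only finitely many higher symmetries are known among two-component systems \cite{BSW,KS} and among equations of second order in time \cite{MNW}. Later work on the class (\ref{eq}) has mostly concerned the classification of integrable equations with additional structure, see \cite{ALM,BR,HI} and the references there. To our knowledge, the two conjectures treated here have remained open.

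The paper is organized as follows. Sec.~\ref{sec-2} describes formal symmetries in hodograph variables. Sec.~\ref{sec-3} contains the refined quasitriviality theorem, Theorem \ref{thm-q}. The one-symmetry criterion is Theorem \ref{thm-one} of Sec.~\ref{sec-4}. The description of all the spaces $\Sym(X)$ is Theorem \ref{thm-real} of Sec.~\ref{sec-5}. These three sections are independent of each other. The conclusion lists what is left open.

\section{Formal symmetries in hodograph variables}\label{sec-2}

The substitution $u\mapsto f(u)$ preserves the dispersion law and turns (\ref{nontriv}) into $h''\ne0$. We therefore assume from now on that $f(u)=u$. This section recasts the hodograph method of \cite[Sec.~4]{LZ} in the form that we need.

Let
\[
\mr=C^\infty(I)[u_1,u_2,\dots],\qquad \ml=\mr[u_1^{-1}],\qquad \Lambda=\log u_1,\quad\deg\Lambda=0 .
\]
A subscript on one of the rings $\mr$, $\ml$, $\ml[\Lambda]$ denotes a homogeneous component. These rings are Lie algebras with the bracket
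\begin{equation}\label{bra}
[P,Q]=\hat P(Q)-\hat Q(P),\qquad \hat P=\sum_{s\ge0}(\px^sP)\frac{\pp}{\pp u_s},\quad u_0=u,
\end{equation}
and two flows commute when the bracket of their right hand sides is zero.

Put $D=u_1^{-1}\px$, $x_1=1/u_1$ and $x_{j+1}=Dx_j$. Thus $x_j$ is the $j$-th derivative of the inverse function $x(u)$, and $\deg x_j=-1$. For $j\ge2$, the sum $x_j+u_j/u_1^{j+1}$ involves only $u_1,\dots,u_{j-1}$. Hence
\[
\ml=C^\infty(I)[x_1^{\pm1},x_2,x_3,\dots].
\]
Derivatives with respect to $x_j$ refer to these coordinates.

\begin{lemma}\label{lem-hod}
For $\Psi\in\ml[\Lambda]$ put $V_\Psi=\sum_{j\ge1}(D^j\Psi)\,\pp/\pp x_j$. Then
\begin{equation}\label{hod}
[u_1\Psi,u_1\Theta]=-u_1\big(V_\Psi\Theta-V_\Theta\Psi\big).
\end{equation}
In particular,
\begin{equation}\label{adhopf}
[u_1\Theta,\,uu_1]=u_1\frac{\pp\Theta}{\pp x_1}.
\end{equation}
\end{lemma}

\begin{proof}
The derivation $V=\Psi\px-\widehat{u_1\Psi}$ annihilates the functions of $u$, and $Vx_1=D\Psi$. Moreover $[V,D]=(Vx_1-x_1\px\Psi)\px=0$. Hence $V=V_\Psi$, and so $\widehat{u_1\Psi}(u_1\Theta)=\px(u_1\Psi\Theta)-u_1V_\Psi\Theta$. Antisymmetrization gives (\ref{hod}).
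\end{proof}

\begin{lemma}\label{lem-inv}
For $k\ge1$ the map $P\mapsto[P,uu_1]$ from $\ml[\Lambda]_k$ to $\ml[\Lambda]_{k+1}$ is $C^\infty(I)$-linear and surjective. For $k=1$ its kernel is $C^\infty(I)u_1$. For $k\ge2$ it is bijective and maps $\ml_k$ onto $\ml_{k+1}$.
\end{lemma}

\begin{proof}
The module $u_1^{-1}\ml[\Lambda]_k$ is the direct sum of the modules $\mu\,x_1^{-a}\,C^\infty(I)[\Lambda]$, where $\mu$ is a monomial in $x_2,x_3,\dots$ with $a-k+1$ factors. For a polynomial $F$ in $\Lambda$ we have
\[
\frac{\pp}{\pp x_1}\big(\mu\,x_1^{-a}F\big)=-\mu\,x_1^{-a-1}\Big(aF+\frac{\pp F}{\pp\Lambda}\Big).
\]
If $a>0$, the operator $a+\pp/\pp\Lambda$ is bijective and preserves the degree in $\Lambda$. The remaining case $a=0$ occurs only for $k=1$, $\mu=1$. There the operator is surjective with kernel $C^\infty(I)$.
\end{proof}

\begin{proposition}\label{prop-Z}
For each $h\in C^\infty(I)$ there is a unique series
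\[
Z_h=h(u)u_1+\sum_{k\ge1}\ee^kZ_{h,k},\qquad Z_{h,k}\in\ml_{k+1},
\]
such that $[X,Z_h]=0$. The coefficient of each monomial in $u_1^{\pm1},u_2,\dots$ in $Z_{h,k}$ has the form $\md h$, where $\md$ is a linear differential operator with smooth coefficients that does not depend on $h$.
\end{proposition}

\begin{proof}
With $Z_{h,0}=hu_1$, the equation $[X,Z_h]=0$ reads
\[
[Z_{h,k},uu_1]=\sum_{i=1}^k[X_i,Z_{h,k-i}],\qquad k\ge1 .
\]
Both statements follow from Lemma \ref{lem-inv} by induction.
\end{proof}

The operators $\md$ attached to the monomials with a negative power of $u_1$ will be called the {\em obstruction operators} of $X$. They form a countable family, and $\Sym(X)$ is their common kernel. They annihilate $1$ and $u$, because $Z_1=u_1$ and $Z_u=X$.

\begin{remark}\label{rem-formal}
For $c\in I$, the same arguments apply with $\RR[[u-c]]$ in place of $C^\infty(I)$. The obstruction operators are then replaced by their Taylor expansions at $c$.
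\end{remark}

\section{Quasitriviality}\label{sec-3}

By the {\em length} of a monomial $\phi(u)\Lambda^m\prod_{j\ge1}u_j^{\al_j}$ we mean the integer $\sum_j\al_j$. Let $\mf(N,n)\subset\ml[\Lambda]$ be the span of the monomials of length at least $n$ that contain no $u_j$ with $j>N$.

\begin{lemma}\label{lem-filt}
For $N,N'\ge1$ we have
\[
[\mf(N,n),\mf(N',n')]\subset\mf(N+N'-1,\,n+n'-1).
\]
\end{lemma}

\begin{proof}
The operator $\px$ does not lower the length, and $\pp/\pp u_s$ lowers it by at most one. For $P\in\mf(N,n)$ and $Q\in\mf(N',n')$, the only term of $\hat P(Q)$ with a derivative of order greater than $N+N'-1$ is $\frac{\pp P}{\pp u_N}\frac{\pp Q}{\pp u_{N'}}u_{N+N'}$. It cancels against the same term of $\hat Q(P)$.
\end{proof}

Write $X_1=f_1(u)u_2+f_2(u)u_1^2$. The existence of the series $S$ below is \cite[Theorem 4.3]{LZ}; its exponential is the reducing transformation. The values (\ref{LMN}) are those conjectured in \cite[Remark 4.4]{LZ}.

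\begin{theorem}\label{thm-q}
There is a unique series $S=\sum_{k\ge1}\ee^kS_k$, $S_k\in\ml[\Lambda]_k$, such that
\[
e^{\ad_S}(uu_1)=X,\qquad S_1=-f_1\frac{u_2}{u_1}-f_2\,u_1\log u_1 .
\]
Its coefficients have the form
\[
S_k=u_1^{-L_k}\sum_{m=0}^{M_k}Y_{k,m}(u,u_1,\dots,u_{N_k})(\log u_1)^m,\qquad Y_{k,m}\in\mr,
\]
where
\begin{equation}\label{LMN}
L_k=3k-2,\quad N_k=k+1,\quad M_1=M_2=1,\quad M_k=2\Big\lfloor\frac{k-1}2\Big\rfloor\ \ (k\ge3).
\end{equation}
For no $k$ can $M_k$ or $N_k$ be replaced by a smaller number.
\end{theorem}

\begin{proof}
The equations for $S$ are
\begin{equation}\label{rec}
[S_k,uu_1]=X_k-\sum_{r\ge2}\frac1{r!}\sum_{k_1+\dots+k_r=k}\ad_{S_{k_1}}\cdots\ad_{S_{k_r}}(uu_1).
\end{equation}
By (\ref{adhopf}) the given $S_1$ solves the first of them. By Lemma \ref{lem-inv} the others have unique solutions.

We claim that $S_k\in\mf(k+1,1-k)$. This is clear for $k=1$. The variable $x_j$ is homogeneous of length $-j$. So the map (\ref{adhopf}) raises the length by exactly one, and neither it nor its inverse introduces higher derivatives. If the claim holds below $k$, then $[S_{k_r},uu_1]\in\mf(k_r+1,2-k_r)$. By Lemma \ref{lem-filt} the right hand side of (\ref{rec}) then lies in $\mf(k+1,2-k)$, and the claim follows. This gives $N_k$. For a monomial of degree $k$ and length $n\ge1-k$ we have
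\[
\al_1=2n-k+\sum_{j\ge3}(j-2)\al_j\ge2-3k,
\]
which gives $L_k$.

To bound the logarithms, let $\tau_s$, $s\in\RR$, be the substitution $\Lambda\mapsto\Lambda+s$. It is an automorphism of the Lie algebra $\ml[\Lambda]$ that fixes $X$ and $uu_1$. Denote by $A*B=\log(e^Ae^B)$ the Baker--Campbell--Hausdorff series and put $T=(-S)*\tau_sS$. Then $e^{\ad_T}(uu_1)=uu_1$. Since the operator $(e^{\ad_T}-1)/\ad_T$ is invertible, $[T,uu_1]=0$. By Lemma \ref{lem-inv} only the coefficient of $\ee$ in $T$ can be nonzero, and it equals $\tau_sS_1-S_1=-sf_2u_1$. Therefore
\begin{equation}\label{mono}
\tau_sS=S*(-s\,\ee f_2u_1).
\end{equation}
The degree of $S_k$ in $\Lambda$ is the degree of $\tau_sS_k$ in $s$. The part of $A*B$ that does not contain $A$ is $B$. The part linear in $A$ is $\sum_{n\ge0}\frac{B_n}{n!}\ad_B^nA$, where $B_n$ are the Bernoulli numbers. Hence for $k\ge2$ the polynomial $\tau_sS_k$ has degree at most $k-1$, and the coefficient of $(-s)^{k-1}$ is
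\begin{equation}\label{top}
\frac{B_{k-1}}{(k-1)!}\,\ad_{f_2u_1}^{\,k-1}S_1 .
\end{equation}
This vanishes for even $k\ge4$, which gives $M_k$.

It remains to prove the last statement. The value $N_k$ is attained for $X=uu_1+\ee^ku_{k+1}$. For $M_k$ take $f_2=u$; the case $k=1$ is clear. By Lemma \ref{lem-inv}, the expression (\ref{top}) is nonzero for $k=2$ and for odd $k\ge3$. For even $k\ge4$, the coefficient of $(-s)^{k-2}$ in $\tau_sS_k$ depends only on $S_1$ and $S_2$. A change of $X_2$ changes $S_2$ by some $\Delta\ne0$, and it changes this coefficient by $\frac{B_{k-2}}{(k-2)!}\ad_{uu_1}^{k-2}\Delta\ne0$. So the coefficient is nonzero for a suitable $X_2$.
\end{proof}

\section{One symmetry and integrability}\label{sec-4}

Throughout this section we fix $h\in\Sym(X)$ and a point $c\in I$ at which $h''(c)\ne0$ and the dispersion law is nontrivial. Let $m\ge2$ be the smallest integer with $a:=a_m(c)\ne0$. We will show that all the obstruction operators vanish at $c$.

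Set $v=v_0=u-c$ and $v_j=u_j$ for $j\ge1$. Expand all coefficients in powers of $v$, and put $\ee=1$; the power of $\ee$ can be recovered from the degree. Then $X$ and $Y=Z_h$ become commuting elements of the Lie algebra $\mv$ of all formal linear combinations of nonconstant monomials in $v_0,v_1,\dots$. We subtract the central element $cv_1$ from $X$. We then subtract from $Y$ a combination of $v_1$ and $X$, and multiply the result by $2/h''(c)$. After this the parts of degree one of $X$ and $Y$ are
\[
vv_1\qquad\mbox{and}\qquad\big(v^2+O(v^3)\big)v_1 .
\]

We use the symbolic calculus of Gelfand and Dikii \cite{GD}, as in \cite{SW,MN}. Write $P=\sum_{n\ge1}P^{(n)}$, where $P^{(n)}$ consists of the monomials with $n$ factors, $v_0$ included. We identify $P^{(n)}$ with a symmetric formal power series in $p_1,\dots,p_n$ by the rule
\[
v_{j_1}\cdots v_{j_n}\mapsto\sum_{\pi}p_{\pi(1)}^{j_1}\cdots p_{\pi(n)}^{j_n},
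\]
the sum being over all permutations. In particular $X^{(2)}=p_1+p_2+\cdots$. For a series $\eta(p)$ put
\[
G_n[\eta]=\eta(p_1+\dots+p_n)-\eta(p_1)-\dots-\eta(p_n).
\]
By (\ref{bra}), for a linear element $\eta$ we have $[P^{(n)},\eta]=G_n[\eta]P^{(n)}$. For quadratic elements $P,Q$ we have
\begin{equation}\label{quadbra}
[P,Q]=\sum_{i<j}\Big(P(p_i,p_j)\,Q(p_i+p_j,p_l)-Q(p_i,p_j)\,P(p_i+p_j,p_l)\Big),
\end{equation}
where $\{i,j,l\}=\{1,2,3\}$. Let $\om=X^{(1)}=ap^m+\cdots$ and $\Omega=Y^{(1)}$. The quadratic and cubic parts of $[X,Y]=0$ are
\begin{align}
G_2[\om]\,Y^{(2)}-G_2[\Omega]\,X^{(2)}&=0,\label{c2}\\
G_3[\om]\,Y^{(3)}-G_3[\Omega]\,X^{(3)}&=[X^{(2)},Y^{(2)}].\label{c3}
\end{align}
Divisibility refers to the factorial ring $\RR[[p_1,\dots,p_n]]$. The initial form of a series is its lowest nonzero homogeneous part.

Give a monomial of degree $d$ with $n$ factors the weight $d+(n-1)(m-1)$. Weights add under the bracket. The part of $X$ of lowest weight is
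\[
K=vv_1+av_m .
\]

\begin{lemma}\label{lem-ord}
Let $W\in\mv$ be nonzero and $[X,W]=0$. Then $W=Z_g$ for a nonzero $g\in\RR[[v]]$. If $g$ has a zero of order exactly $j$, then the lowest weight occurring in $W$ is $1+j(m-1)$, and $W^{(1)}$ has a zero of exactly this order.
\end{lemma}

\begin{proof}
If $\phi(v)$ is the part of $W$ of degree zero, then $0=[vv_1,\phi]=-\phi v_1$. So $\phi=0$, and $W=Z_g$ with $g\ne0$ by Remark \ref{rem-formal}. The part $W_0$ of $W$ of lowest weight commutes with $K$. The same argument shows that $W_0$ has a nonzero part of degree one. This must be the first term of $gv_1$, which has weight $1+j(m-1)$. If $W_0^{(n)}$ is the first nonzero component of $W_0$, then $G_n[p^m]W_0^{(n)}=0$. As $G_n[p^m]\ne0$ for $n\ge2$, we get $n=1$.
\end{proof}

In particular $\Omega=bp^{2m-1}+\cdots$ with $b\ne0$. The next lemma can also be deduced from the classification in \cite{SW}. We give a direct proof.

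\begin{lemma}\label{lem-m}
We have $m=2$ or $m=3$.
\end{lemma}

\begin{proof}
Let $m\ge3$. The part of $Y$ of lowest weight is $Y_0=v^2v_1+Q+bv_{2m-1}$, where $Q$ is quadratic with symbol $q_0p_1^m+q_1p_1^{m-1}p_2+\cdots$. It commutes with $K$. Multiplying $v$, $K$ and $Y_0$ by constants, we may take $a=1$ in this proof. Put $\sigma=p_1+p_2$ and $e_1=\sigma+p_3$. For the pair $K,Y_0$, the equations (\ref{c2}) and (\ref{c3}) become
\begin{align}
G_2[p^m]\,Q&=b\,\sigma\,G_2[p^{2m-1}],\label{k2}\\
2e_1G_3[p^m]&=\sum_{i<j}\Big((p_i+p_j)\,Q(p_i+p_j,p_l)-e_1Q(p_i,p_j)\Big).\label{k3}
\end{align}
At $p_3=0$, equation (\ref{k3}) gives $q_0=2$. Its derivative with respect to $p_3$ at $p_3=0$ is
\[
2G_2[p^m]+2m\sigma^m=(m+1)Q-2p_1^m-2p_2^m+q_1\sigma\,G_2[p^{m-1}].
\]
Thus $Q=2\sigma^m-\frac{q_1}{m+1}\sigma\,G_2[p^{m-1}]$. The coefficient of $p_1^{m-1}p_2$ gives $q_1=m+1$, and so $Q(1,1)=2^m+4$. The coefficient of $p_1^{2m-1}p_2$ in (\ref{k2}) gives $b=2m/(2m-1)$. At $p_1=p_2=1$, equation (\ref{k2}) now reads $2^m+4=b(2^m+2)$, that is, $2^m=4(m-1)$. Hence $m=3$.
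\end{proof}

The following extension argument is the one introduced by Sanders and Wang \cite{SW}, applied to power series.

\begin{lemma}\label{lem-ext}
Let $n\ge2$ and $W=W^{(1)}+\dots+W^{(n-1)}$. Suppose that $[X,W]^{(i)}=[Y,W]^{(i)}=0$ for $i<n$. If $G_n[\om]$ divides $[X,W]^{(n)}$, then one can add a term $W^{(n)}$ so that these equations hold for $i\le n$. The divisibility holds if $G_n[\om]$ and $G_n[\Omega]$ are coprime.
\end{lemma}

\begin{proof}
Put $A=[X,W]^{(n)}$ and $B=[Y,W]^{(n)}$. The identity $[X,[Y,W]]=[Y,[X,W]]$ gives $G_n[\om]B=G_n[\Omega]A$, which proves the last statement. If $A=G_n[\om]W^{(n)}$, it also gives $B=G_n[\Omega]W^{(n)}$. Adding $W^{(n)}$ then cancels both $A$ and $B$.
\end{proof}

\begin{lemma}\label{lem-cop}
The series $G_n[\om]$ and $G_n[\Omega]$ are coprime for $n\ge m+1$. If $m=3$ and $\om$ is not an odd function, they are also coprime for $n=3$.
\end{lemma}

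\begin{proof}
Let $e_i$ be the elementary symmetric polynomials in $p_1,\dots,p_n$, with $e_i=0$ for $i>n$. By Newton's formulas,
\begin{gather*}
G_n[p^2]=2e_2,\qquad G_n[p^3]=3(e_1e_2-e_3),\\
G_n[p^5]=5(e_1^2-e_2)(e_1e_2-e_3)+5(e_1e_4-e_5).
\end{gather*}
So for $n\ge m+1$ the polynomials $G_n[p^m]$ and $G_n[p^{2m-1}]$ are coprime in $\RR[e_1,\dots,e_n]$. They remain coprime in $\RR[p_1,\dots,p_n]$, which is a free module over this ring. A common factor of $G_n[\om]$ and $G_n[\Omega]$ would give a common factor of their initial forms. This proves the first statement.

Let $m=3$ and let $\om$ not be odd. Then $G_3[\om](t,-t,s)=-\om(t)-\om(-t)$ is a nonzero series in $t$ alone. The initial form of $G_3[\om]$ is $3a(p_1+p_2)(p_1+p_3)(p_2+p_3)$. If $G_3[\om]$ were reducible, then by symmetry it would have a factor with initial form $(p_1+p_3)(p_2+p_3)$. On restricting to $(t,-t,s)$ we would find that $s^2-t^2$ divides a power of $t$. So $G_3[\om]$ is irreducible.

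Suppose that $G_3[\Omega]=F\,G_3[\om]$. The initial form of $F$ is a nonzero multiple of $e_1^2-e_2$, which restricts to $s^2+t^2$. But $F(t,-t,s)$ is a quotient of two series in $t$ alone. This is a contradiction.
\end{proof}

For $m=3$ it remains to control the quadratic terms and, when $\om$ is odd, the cubic terms. We do so by restricting (\ref{c3}) to common zeros of $G_3[\om]$ and $G_3[\Omega]$; a restriction of this kind is used in \cite{Shi} for homogeneous two-component systems. For any symmetric series $R(p_1,p_2)$, formula (\ref{quadbra}) gives
\begin{equation}\label{RX}
[X^{(2)},RX^{(2)}]=\sum_{i<j}X^{(2)}(p_i,p_j)X^{(2)}(p_i+p_j,p_l)\big(R(p_i+p_j,p_l)-R(p_i,p_j)\big).
\end{equation}
If $\eta$ is odd, then $G_2[\eta](t+s,-t)=-G_2[\eta](t,s)$. Therefore, if $\om$ and $\eta$ are odd and $G_2[\eta]=R\,G_2[\om]$, two of the three terms of (\ref{RX}) vanish at $(t,-t,s)$, and
\begin{equation}\label{RXodd}
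[X^{(2)},RX^{(2)}](t,-t,s)=X^{(2)}(t,-t)\,X^{(2)}(0,s)\big(R(0,s)-R(t,-t)\big).
\end{equation}

\begin{lemma}\label{lem-E}
Let $m=3$, and write $G_2[\om]=p_1p_2E$, where $E=3a(p_1+p_2)+\cdots$. Then $E$ divides $X^{(2)}$.
\end{lemma}

\begin{proof}
Suppose not. Since $E$ is prime and $p_1p_2$ divides $G_2[\Omega]$, equation (\ref{c2}) gives
\begin{equation}\label{defR}
G_2[\Omega]=R\,G_2[\om],\qquad Y^{(2)}=RX^{(2)},\qquad R=\frac{5b}{3a}(p_1^2+p_1p_2+p_2^2)+\cdots .
\end{equation}

Assume first that $\om$ is odd. Then $E$ is a unit times $p_1+p_2$, and $\Omega$ is odd by (\ref{defR}). The left hand side of (\ref{c3}) vanishes at $(t,-t,s)$. The last two factors in (\ref{RXodd}) are nonzero, so $X^{(2)}(t,-t)=0$. This contradicts our supposition.

Assume now that $\om$ is not odd. Parametrize the formal curve $E=0$ by $p_1=t$, $p_2=\sigma(t)-t$. Here $\sigma=O(t^2)$, and $\sigma\ne0$ because $\om$ is not odd. Let $R_*=\frac{5b}{3a}t^2+\cdots$ be the restriction of $R$ to this curve. By our supposition, the restriction of $X^{(2)}$ is nonzero. On the curve, and with $p_3=0$, both $G_3[\om]$ and $G_3[\Omega]$ vanish. So (\ref{c3}) and (\ref{RX}) give
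\begin{equation}\label{chi}
\chi(\sigma)=\chi(p_1)+\chi(p_2),\qquad \chi(p)=X^{(2)}(p,0)\big(R(p,0)-R_*\big).
\end{equation}
Differentiate the first identity of (\ref{defR}) with respect to $p_1$ and to $p_2$, and restrict to the curve. We find that the quantity
\[
\beta=\Omega'(p)-R_*\om'(p)
\]
is the same for $p=p_1,p_2,\sigma$. The same identity gives $R(p,0)=\Omega'(p)/\om'(p)$. Hence $\beta=\om'(\sigma)(R(\sigma,0)-R_*)$, and this is nonzero because $R(\sigma,0)=O(t^4)$. For $p=p_1,p_2,\sigma$ we now have
\[
\frac{\chi(p)}\beta=\frac{X^{(2)}(p,0)}{\om'(p)}=\frac1{3ap}+O(1).
\]
As a Laurent series in $t$, this has a simple pole for $p=p_1,p_2$, and a pole of order at least two for $p=\sigma$. This contradicts (\ref{chi}).
\end{proof}

\begin{theorem}\label{thm-one}
Let $h\in\Sym(X)$. Suppose that the points $c\in I$ at which $h''(c)\ne0$ and the dispersion law is nontrivial are dense in $I$. Then the equation $u_t=X$ is formally integrable.
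\end{theorem}

\begin{proof}
Fix such a point $c$ and keep the above notation. By Lemma \ref{lem-m}, $m$ is $2$ or $3$. Let $j\ge0$ and $\eta=p^{1+j(m-1)}$. We construct $W\in\mv$ that commutes with $X$ and $Y$ and has $W^{(1)}=\eta$. Linear elements commute, so it suffices to check the divisibility condition of Lemma \ref{lem-ext} for each $n\ge2$.

For $n=2$ we need $G_2[\om]$ to divide $G_2[\eta]X^{(2)}$. The series $G_2[\eta]$ is divisible by $p_1p_2$. If $m=2$, then $G_2[\om]$ is a unit times $p_1p_2$. If $m=3$, we apply Lemma \ref{lem-E}.

Lemma \ref{lem-cop} covers all the other cases, except $n=m=3$ with $\om$ odd. In that case $\eta$ is odd as well. So $R=G_2[\eta]/G_2[\om]$ is a power series, $W^{(2)}=RX^{(2)}$, and
\[
[X,W^{(1)}+W^{(2)}]^{(3)}=G_3[\eta]X^{(3)}+[X^{(2)},RX^{(2)}].
\]
This vanishes at $(t,-t,s)$ by (\ref{RXodd}) and Lemma \ref{lem-E}. Being symmetric, it is divisible by $(p_1+p_2)(p_1+p_3)(p_2+p_3)$. As $\om$ is odd, $G_3[\om]$ is a unit times this product. Thus $W$ exists.

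By Lemma \ref{lem-ord}, $W=Z_{g_j}$ for a series $g_j\in\RR[[v]]$ with a zero of order exactly $j$. Let $\md=\sum_{i=0}^rl_i(u)(d/du)^i$ be an obstruction operator. Since $W$ contains no negative powers of $v_1$, Remark \ref{rem-formal} gives
\[
\sum_{i=0}^rl_i(c)\,\frac{d^ig_j}{dv^i}(0)=0 .
\]
Taking $j=r,r-1,\dots,0$ in turn, we obtain $l_r(c)=\dots=l_0(c)=0$. By density and continuity $\md=0$. Hence $\Sym(X)=C^\infty(I)$.
\end{proof}

Returning to an arbitrary leading coefficient $f$, we obtain a criterion in which only one function has to be tested.

\begin{corollary}
An equation (\ref{eq}) whose dispersion law is nontrivial on a dense subset of $I$ is formally integrable if and only if $f(u)^2u_x$ extends to a formal symmetry. The function $f^2$ may be replaced by any $h$ that satisfies (\ref{nontriv}) on a dense set.
\end{corollary}

\section{Equations with prescribed symmetries}\label{sec-5}

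We now construct equations with a given space $\Sym(X)$. The idea is the following. Near a nondegenerate critical point of $u(x)$, the inverse function has two branches $x(u)$ and $y(u)$. The flow $u_s=h(u)u_x$ shifts both by $-sh(u)$. It therefore preserves $y-x$, and it preserves $\md(x+y)$ exactly when $\md h=0$. From these quantities we build a transformation that commutes with the desired flows only. We then factor it into a part that is regular at the critical point and a part that depends on one branch. The second factor is the reducing transformation of the required equation. The factorization is modelled on the dressing method \cite{ZS}, and the exchange of the two branches is familiar from topological recursion \cite{EO}. No result of these theories is used.

Define the ring
\[
\mt=C^\infty(I)[\ell,x_1,y_1,x_2,y_2,\dots]\big[\ell^{-1},x_1^{-1},y_1^{-1},\ell_1^{-1}\big],\qquad\ell_1=y_1-x_1,
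\]
where the independent variable $\ell$ stands for $y-x$. It contains $\ml$. Extend $D$ to $\mt$ by $Dy_j=y_{j+1}$ and $D\ell=\ell_1$. Let $\Psi\mapsto\bar\Psi$ be the $C^\infty(I)$-linear ring involution that exchanges $x_j$ with $y_j$ and changes the sign of $\ell$. For $\Psi\in\mt$ let $V_\Psi$ be the $C^\infty(I)$-linear derivation with
\[
V_\Psi x_j=D^j\Psi,\qquad V_\Psi y_j=D^j\bar\Psi,\qquad V_\Psi\ell=\bar\Psi-\Psi,
\]
and put
\[
\{\Psi,\Theta\}=V_\Psi\Theta-V_\Theta\Psi .
\]
One checks on the generators that $V_\Psi$ commutes with $D$ and with the involution, and then that $[V_\Psi,V_\Theta]=V_{\{\Psi,\Theta\}}$. This implies the Jacobi identity, so $\mt$ is a Lie algebra. In this section $\ad$ refers to its bracket. By Lemma \ref{lem-hod}, $\ml$ is a subalgebra, and $\Psi\mapsto-u_1\Psi$ carries its bracket to (\ref{bra}). Note also that
\begin{equation}\label{DD}
\{D\Theta,D\Theta'\}=D\big(V_{D\Theta}\Theta'-V_{D\Theta'}\Theta\big).
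\end{equation}

Next we define the expansion at a critical point. Let $\mc=C^\infty(I)[b_2^{\pm1},b_3,\dots]$, where the coordinate on $I$ is now called $c$. In $\mc((\xi))$ put
\begin{equation}\label{U}
U=c+\sum_{j\ge2}b_j\frac{\xi^j}{j!}=c+\frac{b_2}2z^2,\qquad
z=\xi\Big(1+\sum_{i\ge1}\frac{2b_{i+2}\,\xi^i}{(i+2)!\,b_2}\Big)^{1/2}.
\end{equation}
The ring $\mc((\xi))=\mc((z))$ has the involution $z\mapsto-z$, again denoted by a bar, and $\bar\xi=-\xi+O(\xi^2)$. This involution commutes with the derivation $D=U_\xi^{-1}\pp_\xi$. Define a ring homomorphism $\rho:\mt\to\mc((\xi))$ by
\[
\rho(\phi(u))=\sum_{n\ge0}\frac{\phi^{(n)}(c)}{n!}(U-c)^n,\quad
\rho(x_j)=D^j\xi,\quad\rho(y_j)=D^j\bar\xi,\quad\rho(\ell)=\bar\xi-\xi .
\]
It is well defined, because the images of $\ell,x_1,y_1,\ell_1$ have the invertible leading terms
\begin{equation}\label{lead}
-2\xi,\qquad\frac1{b_2\xi},\qquad-\frac1{b_2\xi},\qquad-\frac2{b_2\xi}.
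\end{equation}
The map $\rho$ commutes with $D$ and with the involutions. It carries $\px=x_1^{-1}D$ to $\pp_\xi$, so that
\begin{equation}\label{rhou}
\rho(u_1)=b_2\xi+O(\xi^2),\qquad\rho(u_j)=b_j+O(\xi)\quad(j\ge2).
\end{equation}
Consequently, if the lowest power of $u_1$ in $P\in\ml$ is $u_1^{-n}$ with $n>0$, then $\rho(P)$ has a pole of order exactly $n$. Thus
\begin{equation}\label{polycrit}
P\in\mr\iff\rho(P)\in\mc[[\xi]]\qquad(P\in\ml).
\end{equation}
Put
\[
\mt_+=\big\{\Psi\in\mt\ \big|\ \rho(\Psi)\in\xi^{-1}\mc[[\xi]]\big\}.
\]
By (\ref{polycrit}), an element $\Psi\in\ml$ lies in $\mt_+$ if and only if $u_1\Psi\in\mr$.

\begin{lemma}\label{lem-sub}
$\mt_+$ is a Lie subalgebra of $\mt$.
\end{lemma}

\begin{proof}
Consider the derivations $\al=\al_0\,\pp/\pp c+\sum_{j\ge2}\al_j\,\pp/\pp b_j$ of $\mc$, with arbitrary $\al_j\in\mc$. They form a Lie algebra, and they act on $\mc((\xi))$ coefficientwise. The series $\al(U)=\al_0+\sum_{j\ge2}\al_j\xi^j/j!$ is an arbitrary power series without a linear term. Put
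\[
\tilde\al=\al-\al(U)D .
\]
This derivation agrees with $\al$ on $\mc$. It annihilates $U$ and, by the chain rule, every $\rho(\phi(u))$. A $\xi$-adically continuous derivation that annihilates $\mc$ and $U$ is zero. It follows that $\tilde\al$ commutes with $D$ and with the involution, and that $[\tilde\al,\tilde\al']=\widetilde{[\al,\al']}$.

For $\beta\in\mc$ we have $\beta+\tilde\al(\xi)=(\beta U_\xi-\al(U))/U_\xi$. The numerator is an arbitrary power series, since $U_\xi=b_2\xi+\cdots$. Hence the series $\beta+\tilde\al(\xi)$ are exactly the elements of $\xi^{-1}\mc[[\xi]]$.

Let $\Psi\in\mt_+$ and write $\rho(\Psi)=\beta+\tilde\al(\xi)$. Then $\rho(\bar\Psi)=\beta+\tilde\al(\bar\xi)$, and so
\[
\rho(V_\Psi x_j)=\tilde\al(D^j\xi),\qquad\rho(V_\Psi y_j)=\tilde\al(D^j\bar\xi),\qquad\rho(V_\Psi\ell)=\tilde\al(\bar\xi-\xi).
\]
Therefore $\rho\circ V_\Psi=\tilde\al\circ\rho$. If also $\rho(\Psi')=\beta'+\tilde\al'(\xi)$, we obtain
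\[
\rho\{\Psi,\Psi'\}=\al(\beta')-\al'(\beta)+\widetilde{[\al,\al']}(\xi)\in\xi^{-1}\mc[[\xi]].\qedhere
\]
\end{proof}

The polar part of $\rho(\Psi)$ need not be the polar part of an element of $\ml$, because it may contain too high a power of $1/b_2$. We exclude this by a second grading $w$, called the weight in this section. The two gradings of $\mt$ and of the monomials of $\mc((\xi))$ are
\[
\begin{array}{c|cccc}
&\phi(u),\ \phi(c)&\ell,\ \xi&x_j,\ y_j&u_j,\ b_j\\ \hline
\deg&0&-1&-1&j\\
w&0&1&1-3j&3-j
\end{array}
\]
The values on $u_j$ follow from those on $x_j$. We write $w(\Psi)\ge n$ if all the homogeneous components of $\Psi$ have weight at least $n$.

The involution preserves both gradings. The operator $D$ preserves the degree and lowers weights by at most $3$. Hence, if $\Psi$ has degree $k-1$ and $w(\Psi)\ge n$, then $V_\Psi$ raises the degree by $k$ and the weight by at least $n-1$. By (\ref{U}), the series $U-c$ is homogeneous of degree $0$ and weight $3$, while $z$ and $\bar\xi$ are homogeneous of degree $-1$ and weight $1$. So $\rho$ preserves the degree and does not lower weights.

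For $k\ge1$ put
\[
\mg_k=\{D\Theta\mid\Theta\in\mt,\ \deg\Theta=k-1,\ w(\Theta)\ge4\}.
\]
The elements of $\mg_k$ have weight at least $1$. By (\ref{DD}), $\{\mg_i,\mg_j\}\subset\mg_{i+j}$.

\begin{lemma}\label{lem-split}
We have $\mg_k=(\mg_k\cap\mt_+)+(\mg_k\cap D\ml)$.
\end{lemma}

\begin{proof}
Let $\deg\Theta=k-1$ and $w(\Theta)\ge4$, and suppose that $\rho(\Theta)$ has a pole of order $n\ge1$. Its leading term is a finite sum of monomials
\begin{equation}\label{monom}
\phi(c)\,\xi^{-n}\,b_2^{\al_2}\prod_{j\ge3}b_j^{\al_j},\qquad\al_2\in\mathbb Z,\quad\al_j\ge0\ \ (j\ge3).
\end{equation}
The condition on the weight reads $\al_2-n-\sum_{j\ge3}(j-3)\al_j\ge4$, and so $\al_2>0$. Therefore
\[
\phi(u)\,u_1^{-n}\,u_2^{\al_2+n}\prod_{j\ge3}u_j^{\al_j}
\]
belongs to $\ml$. It has the same degree and weight as (\ref{monom}), and by (\ref{rhou}) its expansion begins with (\ref{monom}). Subtracting these elements from $\Theta$ lowers the order of the pole. After at most $n$ steps we obtain $\Theta^-\in\ml$ with
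\[
\deg\Theta^-=k-1,\qquad w(\Theta^-)\ge4,\qquad\rho(\Theta-\Theta^-)\in\mc[[\xi]].
\]
Then $D\Theta=D(\Theta-\Theta^-)+D\Theta^-$ is the required decomposition.
\end{proof}

\begin{proposition}\label{prop-dress}
Let $\Psi=\sum_{k\ge1}\ee^k\Psi_k$ with $\Psi_k\in\mg_k$, and suppose that $\{\Psi,u\}=0$. Then there is an equation $u_t=X$ of the form (\ref{eq}), with $f=u$, such that
\begin{equation}\label{symdress}
\Sym(X)=\big\{h\in C^\infty(I)\ \big|\ e^{\ad_\Psi}h\in\mt_+[[\ee]]\big\}.
\end{equation}
Moreover $X=\px F$ with $F\in\mr[[\ee]]$, and the dispersion law of $X$ is trivial at every point.
\end{proposition}

\begin{proof}
We seek series $\Psi^\pm=\sum_{k\ge1}\ee^k\Psi_k^\pm$ with
\[
\Psi=\Psi^+*\Psi^-,\qquad\Psi_k^+\in\mg_k\cap\mt_+,\qquad\Psi_k^-\in\mg_k\cap D\ml,
\]
where $*$ is the Baker--Campbell--Hausdorff product. At order $\ee^k$ this equation says that $\Psi_k^++\Psi_k^-$ equals $\Psi_k$ minus a combination of brackets of earlier coefficients. That element lies in $\mg_k$, so Lemma \ref{lem-split} provides a solution at every order. Thus
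\begin{equation}\label{factor}
e^{\ad_{\Psi^-}}h=e^{-\ad_{\Psi^+}}e^{\ad_\Psi}h,\qquad h\in C^\infty(I).
\end{equation}
Put $\tilde Z_h=u_1e^{\ad_{\Psi^-}}h$. These series commute with each other with respect to (\ref{bra}). The series $\tilde Z_h$ begins with $hu_1$, and its coefficient of $\ee^k$ lies in $\ml_{k+1}$. It belongs to $\mr[[\ee]]$ if and only if the left hand side of (\ref{factor}) belongs to $\mt_+[[\ee]]$. By Lemma \ref{lem-sub}, this is equivalent to $e^{\ad_\Psi}h\in\mt_+[[\ee]]$.

This condition holds for $h=u$, so $X=\tilde Z_u$ has the form (\ref{eq}). By the uniqueness in Proposition \ref{prop-Z}, $\tilde Z_h=Z_h$ for all $h$. This proves (\ref{symdress}).

Since $u=D(u^2/2)$, formula (\ref{DD}) gives $e^{\ad_{\Psi^-}}u=DF$ with $F\in\ml[[\ee]]$. Thus $X=\px F$. As $\pp_\xi\rho(F)=\rho(X)$ has no pole, neither has $\rho(F)$, and $F\in\mr[[\ee]]$ by (\ref{polycrit}). Finally, $\{\Psi^-,u\}=-\pp\Psi^-/\pp x_1$ has weight at least $3$, and $\ad_{\Psi^-}$ does not lower weights. So $w(X_k)\ge5$ for $k\ge1$. The monomials $u_j$, $j\ge2$, have weight at most $1$ and cannot occur in $X$.
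\end{proof}

\begin{theorem}\label{thm-real}
A subspace of $C^\infty(I)$ equals $\Sym(X)$ for some equation (\ref{eq}) with $f=u$ if and only if it is the common kernel of a finite or countable family of linear differential operators with smooth coefficients that annihilate $1$ and $u$. The equation can be chosen to be a conservation law.
\end{theorem}

\begin{proof}
The condition is necessary by Sec.~\ref{sec-2}. Conversely, operators that annihilate $1$ and $u$ have the form
\[
\md_i=\sum_{j=2}^{r_i}l_{ij}(u)\frac{d^j}{du^j},\qquad i=1,2,\dots.
\]
Choose integers $n_1<n_2<\cdots$ with $n_i\ge3r_i+5$, and put
\begin{equation}\label{seed}
q=\frac4{\ell\,\ell_1},\qquad
\Theta_i=q^{n_i}\,\ell_1\sum_{j=2}^{r_i}l_{ij}(u)(x_j+y_j),\qquad
\Psi=\sum_i\ee^{2n_i-1}D\Theta_i .
\end{equation}
The element $q$ has degree $2$ and weight $1$. Hence $\deg\Theta_i=2n_i-2$ and $w(\Theta_i)\ge n_i-3r_i-1\ge4$, so that $D\Theta_i\in\mg_{2n_i-1}$.

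For $h\in C^\infty(I)$ we have $V_hx_j=V_hy_j=h^{(j)}$ and $V_h\ell=V_h\ell_1=0$. Therefore
\[
\{\Psi,h\}=-V_h\Psi=-2\sum_i\ee^{2n_i-1}D\big(q^{n_i}\ell_1\,\md_ih\big).
\]
In particular $\{\Psi,u\}=0$. Let $X$ be given by Proposition \ref{prop-dress}.

If $\md_ih=0$ for all $i$, then $e^{\ad_\Psi}h=h\in\mt_+$, and so $h\in\Sym(X)$. Otherwise let $i$ be the first index for which $\phi=\md_ih$ is not identically zero. The coefficient of $\ee^{2n_i-1}$ in $e^{\ad_\Psi}h$ is then $-2D(q^{n_i}\ell_1\phi)$. By (\ref{lead}) we have $\rho(q)=b_2+O(\xi)$, and so
\[
\rho\big(D(q^{n_i}\ell_1\phi)\big)=2\,b_2^{n_i-2}\phi(c)\,\xi^{-3}+O(\xi^{-2}).
\]
This coefficient is not in $\mt_+$. Hence $h\notin\Sym(X)$.
\end{proof}

\begin{corollary}
For every $r\ge2$ there is a conservation law of the form (\ref{eq}), with $f=u$, for which $\Sym(X)$ is the space of polynomials of degree at most $r$. In particular Conjecture 5.3 of \cite{LZ} is false, and no finite number of formal symmetries implies formal integrability.
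\end{corollary}

\begin{proof}
Apply the theorem to the operator $(d/du)^{r+1}$. The function $h=u^2$ satisfies (\ref{nontriv}).
\end{proof}

On the other hand, infinitely many linearly independent real analytic functions in $\Sym(X)$ do imply formal integrability. Indeed, a nonzero obstruction operator is nonsingular on some subinterval, where its kernel has finite dimension.

\begin{example}
Let us compute the first term of the equation obtained from $\md=(d/du)^3$ and $n_1=14$. Write $\xi=\sum_{j\ge1}t_jz^j$. Then $\xi+\bar\xi=2\sum_jt_{2j}\big(2(U-c)/b_2\big)^j$, and so $\rho(x_3+y_3)=96\,t_6/b_2^3+O(\xi)$. By Lagrange inversion, $6t_6$ is the coefficient of $\xi^5$ in $(\xi/z)^6$. This coefficient equals $-\Pi(b_2,\dots,b_7)/(22680\,b_2^5)$, where
\begin{align}
\Pi(u_2,\dots,u_7)={}&27u_2^4u_7-252u_2^3u_3u_6-378u_2^3u_4u_5+1260u_2^2u_3^2u_5\nonumber\\
&+1575u_2^2u_3u_4^2-4200u_2u_3^3u_4+1960u_3^5 .\label{Pi}
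\end{align}
Thus $\rho(\Theta_1)$ has a simple pole, and Lemma \ref{lem-split} gives
\[
\Theta_1^-=\frac4{2835}\,\frac{u_2^6\,\Pi}{u_1}.
\]
The derivation $-\pp/\pp x_1=\widehat{uu_1}-u\px$ sends $u_1$, $u_2$, $\Pi$ to $u_1^2$, $3u_1u_2$, $20u_1\Pi$ respectively. Hence
\[
X=uu_1-\ee^{27}\px\frac{\pp\Theta_1^-}{\pp x_1}+O(\ee^{54})
=uu_1+\frac{148}{2835}\,\ee^{27}\px\big(u_2^6\,\Pi\big)+O(\ee^{54}).
\]
After a rescaling of $\ee$ this is (\ref{intro-ex}). At order $\ee^{27}$ the obstruction can be seen directly from the congruence
\[
\big(\widehat{hu_1}-h\px\big)\Pi\equiv2835\,h'''(u)\,u_2^8\pmod{u_1},
\]
in which $h'$ and $h''$ do not appear. Theorem \ref{thm-real} shows that the higher terms of $X$ can be chosen so that the flow $u^2u_x$ extends to all orders.
\end{example}

\section{Conclusion}

For an equation (\ref{eq}) with a nontrivial dispersion law, one nontrivial formal symmetry implies formal integrability. Without a condition on the dispersion law, the only restriction on $\Sym(X)$ is that it contains $1$ and $f$ and is defined by linear differential equations. For every equation of the class, the reducing transformation satisfies the bounds (\ref{LMN}).

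Three questions are not answered here. The equations of Sec.~\ref{sec-5} are constructed as formal series in $\ee$, and we do not know whether such an example can be polynomial in $\ee$. In particular, they do not disprove the original conjecture of Fokas for scalar equations of finite order. We also have not determined whether such an example can be Hamiltonian. Finally, we have shown that $M_k$ and $N_k$ are attained for every $k$, but we have proved $L_k=3k-2$ only as an upper bound.

\end{document}
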